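\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\newtheorem{theo}{Theorem}
\newcommand{\p}{\partial}

\title{One count proves the isoperimetric inequality \\ for pinched exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Schramm showed that if all balls of radius $r$ in a graph have
size comparable to $a^r$, where $a>1$, then $|\p A|\ge c\,|A|/\log(2+|A|)$
for every finite vertex set $A$.
We obtain this from a single unweighted count of pairs of vertices.
\end{abstract}

Write $d$ for the distance in a graph $G$, and $B(v,r)=\{w:d(v,w)\le r\}$.
Following Benjamini and Schramm~\cite{BS}, say that $G$ has pinched growth
$a^r$ if, for some $K\ge 1$,
\begin{equation}\label{e.pinch}
K^{-1}a^r\le |B(v,r)|\le K\,a^r
\end{equation}
for all vertices $v$ and all integers $r\ge 0$.
The boundary $\p A$ of a vertex set $A$ is the set of neighbors of $A$ that
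do not belong to $A$.

The lower bound in~(\ref{e.pinch}) does not by itself force large sets to have
large boundaries. The example in~\cite{BS} is a ray with a binary tree of depth
$n$ hanging from its $n$th vertex, for each $n$. Its balls have size at least of
order $2^{r/2}$, while each hanging tree has a single boundary vertex.
With both bounds, the following holds.

\begin{theo}[Benjamini and Schramm \cite{BS}]\label{main}
If an infinite graph $G$ satisfies~\textup{(\ref{e.pinch})} with $a>1$,
then every finite $A\subset V(G)$ satisfies
\begin{equation}\label{e.ii}
|\p A|\ge c\,|A|/\log(2+|A|)\,,
\end{equation}
where $c>0$ depends only on $a$ and $K$.
\end{theo}

As noted in~\cite{BS}, the lamplighter group over $\mathbb Z$ shows that the
logarithm is needed. The purpose of this note is to give a simpler proof.

The original proof, the only earlier one we know of, gives each pair
$(v,u)\in A\times\p A$ the weight $a^{-d(v,u)}$ and bounds the total weight
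from both sides. The lower bound comes from a separate double count at each
$v\in A$, in which geodesics from $v$ are cut at $\p A$. The upper bound comes
from splitting a series at each $u\in\p A$ into a head and a geometric tail.
We keep their idea of cutting geodesics at $\p A$, but fix one radius $R$ of
order $\log|A|$ and place \emph{both} ends of a geodesic in balls around the
cut point. The weights and the series then disappear, and the logarithm is just
the number of positions at which the cut can occur.

For Cayley graphs, Coulhon and Saloff-Coste~\cite{CS} proved an isoperimetric
inequality from a lower bound on growth alone. Gromov's version of their
argument (\cite[Chapter~6]{Gr}; see also~\cite{ST}) takes $R$ so that balls of
radius $R$ have at least $2|A|$ vertices, and counts the pairs within distance
$R$ that have one vertex in $A$ and one outside. We count the same pairs.
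So, although the proof in~\cite{BS} appeared to its authors unrelated
to~\cite{CS}, the theorem does fit that scheme, with the identity
$a^r a^{R-r}=a^R$ taking the place of translation invariance.
Bounding the number of paths through a bottleneck is also the principle behind
the canonical paths of Jerrum and Sinclair~\cite{JS}.
No result from these works is used in the proof.

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}.}
Assume that $A\ne\emptyset$, and put $R:=\lceil\log_a(2K|A|)\rceil$.
We count the pairs $(v,w)$ with $v\in A$, $w\notin A$ and $d(v,w)\le R$.

A ball of radius $R$ has at least $a^R/K\ge 2|A|$ vertices, so at least half of
it lies outside $A$. Hence there are at least $|A|\,a^R/(2K)$ pairs.

For each pair, a shortest path from $v$ to $w$ passes through some $u\in\p A$,
say after $r$ steps, where $1\le r\le R$. Thus
$$
(v,w)\in B(u,r)\times B(u,R-r)\,.
$$
There are $R\,|\p A|$ choices of $(u,r)$, and each of these products has at most
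$Ka^r\cdot Ka^{R-r}=K^2a^R$ elements. Therefore
$$
\frac{|A|\,a^R}{2K}\le R\,|\p A|\,K^2a^R,
\qquad\text{that is,}\qquad
|\p A|\ge\frac{|A|}{2K^3R}\,.
$$
Since $R\le\log_a(2aK|A|)=O_{a,K}\bigl(\log(2+|A|)\bigr)$, this
is~(\ref{e.ii}).
\qed

\bigskip
The count works in finite graphs too, and it allows the two growth rates to
differ. The case $b=a$ of the next statement is Theorem~2 of~\cite{BS},
including the refinement remarked on there.

\begin{theo}\label{finite}
Let $1<a\le b$, $K\ge1$ and $N\in\mathbb N$. In any graph, let $A$ be a set of
vertices with $1\le|A|\le a^N/(2K)$. Suppose that $|B(v,r)|\ge K^{-1}a^r$ and
$|B(u,r)|\le K\,b^r$ whenever $v\in A$, $u\in\p A$ and $1\le r\le N$. Then
$$
|\p A|\ge c\,|A|^{2-\log_a b}/\log(2+|A|)\,,
$$
where $c>0$ depends only on $a$, $b$ and $K$.
\end{theo}

\noindent{\bf Proof.}
The radius $R$ chosen above is at most $N$, and $|B(u,0)|=1\le K$. So the same
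count applies, with each product now of size at most $K^2b^R$. It gives
$|\p A|\ge (a/b)^R\,|A|/(2K^3R)$. Since $a^R\le 2aK|A|$, we have
$(b/a)^R\le(2aK|A|)^{\log_a b-1}$, and the claim follows.
\qed

\bigskip
In particular, if $K^{-1}a^r\le|B(v,r)|\le K\,b^r$ for all $v$ and $r$, and
$b<a^2$, then $|\p A|$ grows at least like a positive power of $|A|$. This can
fail when $b=a^2$: the tree described at the start has maximal degree $3$, so it
satisfies such bounds with $a=\sqrt2$ and $b=2$.

\end{document}
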